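# Random Displacement Models without Periodic Minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp, Loss, Nakamura and Stolz asked whether the bottom of the spectrum of the random displacement model is attained by a periodic configuration. This is known when the single site potential and the set of displacements are reflection symmetric and the sites do not overlap. We show that, in every dimension $d\ge2$, it can fail when any one of these three conditions is dropped. For deep radial wells displaced towards two opposite corners of their cells, the minimum is attained by a single domain wall and by no periodic configuration. If an arbitrarily small overlap is allowed, no algorithm decides whether a periodic minimizer exists, or whether zero belongs to the almost sure spectrum. We also give an application to alloy type models.

## 1. Introduction

The random displacement model is the operator

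$$H_\omega=-\Delta+V_\omega,\qquad V_\omega(x)=\sum_{n\in\mathbb Z^d}q(x-n-\omega_n)\tag{1.1}$$

on $L^2(\mathbb R^d)$, where

- $q$ is real, bounded and compactly supported;
- the $\omega_n$ are independent, identically distributed random vectors whose law has compact support $A$.

An element of $A^{\mathbb Z^d}$ is called a *configuration*. It is *periodic* if it is invariant under a subgroup of finite index. Write $E(\omega)=\inf\sigma(H_\omega)$, and let $\Sigma$ be the almost sure spectrum. It is standard (see [KLNS2, Section 2]) that

$$E_0:=\inf\Sigma=\inf_{\omega}E(\omega)=\inf_{\omega\text{ periodic}}E(\omega).\tag{1.2}$$

A *periodic minimizer* is a periodic configuration with $E(\omega)=E_0$. Since $H_\omega$ is not monotone in $\omega$, there is no obvious candidate.

Lott and Stolz [LS] conjectured that in one dimension the sites should form pairs. Baker, Loss and Stolz [BLS1] found a periodic minimizer in every dimension under Assumption A below, and studied its uniqueness in [BLS2]. The Lifshitz tail bound of [KN2] and the proof of localization in [KLNS1] both start from this minimizer. For small displacements in a generic periodic background, the minimizer is constant [GK].

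The survey [KLNS2] asks whether the last infimum in (1.2) is attained in general, and its authors expect that it is not. The question reappears in their list of open problems, where potentials without reflection symmetry are mentioned explicitly. To our knowledge, no example without a periodic minimizer was known. We construct three.

### 1.1. The model

Throughout the paper $d\ge2$. The three conditions at stake are the following.

**Assumption A.**

1. $q$ is even in each variable.
2. $A$ is invariant under the sign change of each coordinate.
3. $\operatorname{supp}q+A\subset[-\frac12,\frac12]^d$, so that the sites do not overlap.

Under Assumption A there is a $2$-periodic minimizer. In [BLS1] the set $A$ is a cube, but the existence argument uses only (1)–(3): one decouples the unit cells by Neumann conditions, picks the best cell, and reflects it.

### 1.2. The results

Let $\mathbf 1=(1,\dots,1)$. In the first result only condition (2) fails.

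**Theorem 1.1.** *For every sufficiently small $\delta>0$ there is $\varepsilon>0$ with the following property. Let $A=\{\delta\mathbf 1,-\delta\mathbf 1\}$ and $q=-\lambda v$, where $v\ge0$ is bounded, radial, not almost everywhere zero, and supported in $\{|x|\le\varepsilon\}$. Then, for all large $\lambda$, there is no periodic minimizer. Moreover $E_0=E(\omega^{\rm w})$ for the domain wall*

$$\omega^{\rm w}_n=\begin{cases}\ \ \,\delta\mathbf 1&\text{if }n_1+\dots+n_d\le0,\\ -\delta\mathbf 1&\text{if }n_1+\dots+n_d\ge1.\end{cases}$$

The second result keeps the setting of [BLS1, KLNS2], except for a single reflection symmetry of $q$.

**Theorem 1.2.** *Let $0<\delta\le1/(100\sqrt d)$, and let $A$ be the cube $[-\delta,\delta]^d$ or its set of vertices. There is a smooth $q\le0$, supported in $[-\frac12+\delta,\frac12-\delta]^d$ and even in each of $x_2,\dots,x_d$, for which there is no periodic minimizer.*

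In the third result only condition (3) fails, and by an arbitrarily small margin. Recall that Wang tiles are unit squares with coloured edges. They are placed on $\mathbb Z^2$ by translation, so that adjacent colours agree.

**Theorem 1.3.** *Let $\delta\in(0,1/8)$ be rational. There is an algorithm which, given a finite set $\tau$ of Wang tiles, produces a finite set $A\subset\mathbb Q^d\cap[-\delta,\delta]^d$ and a continuous function $q$ supported in $[-\frac12-2\delta,\frac12+2\delta]^d$. The function $q$ is piecewise polynomial, with rational coefficients, on finitely many rational boxes. Conditions (1) and (2) hold, $E_0\ge0$, and:*

*(i) $E_0=0$ if and only if $\tau$ tiles the plane;*

*(ii) $E(\omega)=0$ for some periodic $\omega$ if and only if $\tau$ admits a periodic tiling.*

**Corollary 1.4.** *Some of these models have no periodic minimizer. No algorithm decides from $(A,q)$ whether $0\in\Sigma$, and none decides whether a periodic minimizer exists.*

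Tilings have long been used to produce non-periodic ground states of classical lattice systems [R]. They also underlie the undecidability of the many-body spectral gap [CPW]. Corollary 1.4 concerns a single particle in an i.i.d. medium. The decidability of membership in $\Sigma$ was raised in [DFG] for one-dimensional Anderson models with a periodic background, which we do not treat. We also leave open the question in [KLNS2] on hexagonal cells.

Theorems 1.1 and 1.2 are proved in two steps. First, the symmetries that remain reduce the problem to an infinite prism. This combines the reflection argument of [BLS1] with Neumann bracketing onto strips, as in [KN2]. In Theorem 1.1 the mirrors are diagonal and pass through the wells. Second, we cut a periodic configuration on the prism at suitable links, and attach one new layer of wells to each loose end. Tunnelling between deep wells is exponentially small in their distance (cf. [HS]), and strict convexity of the distance makes the gain larger than the loss. Gain and loss are both proportional to the local size of the ground state, so the argument is uniform in the period.

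Section 2 contains the cutting argument, and Section 3 deduces Theorems 1.1 and 1.2. Theorem 1.3 and its corollary are proved in Section 4. Section 5 treats alloy type models. We write $e_1,\dots,e_d$ for the standard basis, and $S_\varepsilon$ for the closed $\varepsilon$-neighbourhood of a set $S$.

## 2. Upper bounds on the ground state energy

Let $0<\varepsilon\le\delta\le1/100$. We treat two geometries at once. Each consists of a reflection group $\Gamma$ with chamber $P$, an axis $\mathbf e$, a height function $h$, a set $A$, and a compact connected set $S$, the *skeleton* of a well.

**Case I.** The mirrors are $\{x_i-x_j=m\}$, for $i\ne j$ and $m\in\mathbb Z$, and

$$P=\{x_1>\dots>x_d>x_1-1\},\quad \mathbf e=\mathbf 1,\quad h(n)=n_1+\dots+n_d.$$

We take $A=\{\pm\delta\mathbf 1\}$ and $S=\{0\}$.

**Case II.** The mirrors are $\{x_j=m+\frac12\}$, for $j\ge2$ and $m\in\mathbb Z$, and

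$$P=\mathbb R\times(-\tfrac12,\tfrac12)^{d-1},\quad \mathbf e=e_1,\quad h(n)=n_1.$$

The set $A$ is $[-\delta,\delta]^d$ or its set of vertices. With $\rho=\frac12-2\delta$, the skeleton is the following fork in the $(x_1,x_2)$-plane:

$$S=\big([0,\rho]\times\{0\}\big)\cup\big(\{0\}\times[-\tfrac1{10},\tfrac1{10}]\big)\cup\big([-\rho,0]\times\{\pm\tfrac1{10}\}\big).$$

In both cases the prisms $\gamma P$, $\gamma\in\Gamma$, tile $\mathbb R^d$. The group $\Gamma$ commutes with translations along $\mathbf e$, and its linear parts preserve $A$ and $S$. Its orbits in $\mathbb Z^d$ are the *layers* $\{h=k\}$, and layer $k$ has exactly one point $p_k$ in $\overline P$. The stabilizer of $p_k$ is trivial in Case II. In Case I it consists of all coordinate permutations about $p_k$. Its order is denoted by $\nu$.

Let $\mathcal V_\varepsilon$ be the set of measurable $v\ge0$ with $\|v\|_\infty=1$ that vanish outside $S_\varepsilon$ and are invariant under the linear parts of $\Gamma$. In Case II we also require $v=1$ near $S$. We take $q=-\lambda v$ with $v\in\mathcal V_\varepsilon$. Then condition (3) holds.

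A sequence $s\in A^{\mathbb Z}$ defines a *layered configuration* $\omega^s$ by

$$\gamma p_k+\omega^s_{\gamma p_k}=\gamma(p_k+s_k),\qquad\gamma\in\Gamma,\ k\in\mathbb Z.$$

This is consistent because the stabilizer of $p_k$ fixes $p_k+s_k$. The potential $V_{\omega^s}$ is $\Gamma$-invariant, and it is periodic if $s$ is. We write $E(s)=E(\omega^s)$.

For $a,b\in A$, let $D(a,b)$ be the distance between $\Gamma(p_k+a+S)$ and $\Gamma(p_{k+1}+b+S)$. It does not depend on $k$. Let $D_{\min}$ and $D_{\max}$ be its extreme values, and set

$$D^{\to}(a)=\min_bD(a,b),\qquad D^{\leftarrow}(b)=\min_aD(a,b),$$

$$X(a,b)=D(a,b)+D_{\min}-D^{\to}(a)-D^{\leftarrow}(b).$$

The following separation property is checked in Section 3.

**Assumption B.** We have $D_{\min}>2\delta$, and there is $\theta>D_{\max}-D_{\min}$ such that in every layered configuration:

1. distinct skeletons in the same layer are at distance at least $D_{\max}$;
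2. skeletons in layers $k,l$ with $j=|k-l|\ge2$ are at distance at least $D_{\max}+(j-1)\theta$.

**Theorem 2.1.** *Suppose Assumption B, and let $\eta>0$. If $\varepsilon$ is small enough, $v\in\mathcal V_\varepsilon$ and $\lambda\ge\lambda_0(v)$, then the following holds for every periodic $s\in A^{\mathbb Z}$.*

*(i) If $D(s_k,s_{k+1})\ge D_{\min}+\eta$ for all $k$, then $E_0<E(s)$.*

*(ii) Let $J\subset\mathbb Z$ be a non-empty periodic set with $X(s_c,s_{c+1})\ge\eta$ for all $c\in J$. Then there are consecutive elements $c<c'$ of $J$ such that $E(s')<E(s)$ for every $s'\in A^{\mathbb Z}$ satisfying*

$$s'_k=s_k\ \ (c<k\le c'),\quad D(s'_c,s_{c+1})=D^{\leftarrow}(s_{c+1}),\quad D(s_{c'},s'_{c'+1})=D^{\to}(s_{c'}).\tag{2.1}$$

The proof takes five lemmas. The first also explains why layered configurations suffice. Let $H^N_s$ be the Neumann restriction of $H_{\omega^s}$ to $P$.

**Lemma 2.2.** *We have $E(s)=\inf\sigma(H^N_s)$. For every periodic configuration $\omega$, there is a periodic sequence $s$ with $E(s)\le E(\omega)$.*

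*Proof.* The well attached to the site $n$ meets $\gamma P$ only if $n\in\gamma\overline P$. This is clear in Case II. In Case I it holds because, on that well, $x_i-x_j$ differs from the integer $n_i-n_j$ by at most $\sqrt2\,\varepsilon<1$.

Given $\omega$, define $s^\gamma\in A^{\mathbb Z}$ by $\gamma(p_k+s^\gamma_k)=\gamma p_k+\omega_{\gamma p_k}$. Then the Neumann restriction of $H_\omega$ to $\gamma P$ is unitarily equivalent to $H^N_{s^\gamma}$. By Neumann bracketing,

$$E(\omega)\ge\inf_{\gamma}\,\inf\sigma(H^N_{s^\gamma}).\tag{2.2}$$

Taking $\omega=\omega^s$ gives $E(s)\ge\inf\sigma(H_s^N)$.

Conversely, let $u\in H^1(P)$ have bounded support, and extend it to a $\Gamma$-invariant function. Multiply it by a $1$-Lipschitz cutoff in the variables orthogonal to $\mathbf e$, equal to $1$ up to radius $R$ and to $0$ beyond $R+1$. The transition region meets $O(R^{d-2})$ prisms, while the number of prisms inside is of order $R^{d-1}$. So the Rayleigh quotient tends to that of $u$, which proves the first claim.

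If $\omega$ is periodic, the $s^\gamma$ have a common period and take values in a finite set. The infimum in (2.2) is therefore attained. ∎

From now on we fix a periodic $s$ and write $E(s)=-\kappa^2$. Since $-\lambda\le E(s)\le\inf\sigma(-\Delta-\lambda v)$ and $\|v\|_\infty=1$, we have $\kappa^2/\lambda\to1$ as $\lambda\to\infty$, uniformly in $s$. In Case II, a trial function supported in a ball where $v=1$ gives the stronger bound

$$0\le\lambda-\kappa^2\le C_v.\tag{2.3}$$

We write $Y\lesssim Z$ if $Y\le e^{C\varepsilon\kappa}Z$ for all $\lambda\ge\lambda_0(v)$. Here and below, $C$ depends only on $d$ and $\delta$, and $\lambda_0$ does not depend on any sequence or index. This notation absorbs powers of $\kappa$ and constants depending on $v$.

Let $G>0$ be the convolution kernel of $(-\Delta+\kappa^2)^{-1}$. Up to factors depending only on $d$,

$$G(x)\asymp\kappa^{(d-3)/2}|x|^{-(d-1)/2}e^{-\kappa|x|}\qquad\text{for }\kappa|x|\ge1.\tag{2.4}$$

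Let $\mathfrak h$ be the real space $L^2(v\,dx)$. In Case I, we keep only the functions invariant under coordinate permutations. For $f\in\mathfrak h$, let $[f]_k$ be the $\Gamma$-invariant function that equals $f(\cdot-p_k-s_k)$ on the well $p_k+s_k+S_\varepsilon$ and vanishes off the wells of layer $k$. With $W=-V_{\omega^s}\ge0$, define operators on $\mathfrak h$ by

$$(T_{kl}f)(x)=\big(G*(W[f]_l)\big)(p_k+s_k+x),\qquad Tf=\lambda\,G*(vf).$$

The operator $T$ is self-adjoint. We have $T_{kk}=T+R_k$, where $R_k$ comes from the other wells of layer $k$. All these operators preserve positivity, and $T_{kl}$ depends on $s$ only through $s_k$, $s_l$ and $\kappa$.

For another sequence $s'$, we define $W'$ and $T'_{kl}$ in the same way, *with the same $\kappa$*. The next lemma is a form of the Birman–Schwinger principle.

**Lemma 2.3.** *We have $(T'_{kl})^*=T'_{lk}$. If a finitely supported sequence $f=(f_k)$ in $\mathfrak h$ satisfies*

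$$Q'(f):=\sum_{k,l}\langle f_k,T'_{kl}f_l\rangle-\sum_k\|f_k\|^2>0,$$

*then $E(s')<E(s)$.*

*Proof.* In this proof $[\,\cdot\,]_k$ refers to $s'$. By the method of images, convolution with $G$ acts on $\Gamma$-invariant functions as the resolvent of the Neumann Laplacian on $P$. Moreover,

$$\lambda\langle f_k,T'_{kl}f_l\rangle=\nu\int_PW'[f_k]_k\;G*(W'[f_l]_l),\qquad\lambda\|f_k\|^2=\nu\int_PW'[f_k]_k^2.$$

This gives the symmetry. Now put $F=\sum_k[f_k]_k$ and $u=G*(W'F)$, and let

$$B=\int_PW'Fu=\int_P\big(|\nabla u|^2+\kappa^2u^2\big).$$

The hypothesis says that $B>\int_PW'F^2$. By the Cauchy–Schwarz inequality,

$$B^2\le\int_PW'F^2\int_PW'u^2<B\int_PW'u^2.$$

Hence $\int_P(|\nabla u|^2-W'u^2)<-\kappa^2\int_Pu^2$, and Lemma 2.2 applies. ∎

**Lemma 2.4.** *Pointwise on $S_\varepsilon$,*

$$R_k1\lesssim e^{-\kappa D_{\max}},\qquad T_{k,k+1}1+T_{k+1,k}1\lesssim e^{-\kappa D(s_k,s_{k+1})},$$

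$$T_{kl}1\lesssim j^de^{-\kappa(D_{\max}+(j-1)\theta)}\qquad(j=|k-l|\ge2).$$

*Moreover, $\langle1,T_{k,k+1}1\rangle\gtrsim e^{-\kappa D(s_k,s_{k+1})}$. The same bounds hold for any $s'$ in place of $s$.*

*Proof.* Two wells whose skeletons are at distance $R$ are themselves at distance at least $R-2\varepsilon$. There are $O((1+R)^d)$ skeletons within distance $R$ of a given one. By (2.4), the wells at skeleton distance at least $R_0\ge D_{\min}$ thus contribute $\lesssim(1+R_0)^de^{-\kappa R_0}$ in total. The upper bounds follow from Assumption B.

For the lower bound, pick two skeleton points realizing $D(s_k,s_{k+1})$, and restrict both integrations to the $\varepsilon$-balls around them. The integral of $v$ over an $\varepsilon$-ball centred on $S$ is bounded below by a positive constant depending on $v$. Now apply (2.4). ∎

By Floquet theory [RS, Section XIII.16], the equation $H_{\omega^s}\psi=-\kappa^2\psi$ has a positive periodic solution, unique up to a factor. By uniqueness it is $\Gamma$-invariant. Set

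$$\psi_k=\psi(p_k+s_k+\cdot)|_{S_\varepsilon}\in\mathfrak h,\qquad m_k=\max\psi_k.$$

Since $\psi$ is bounded, $\psi=G*(W\psi)$. In other words,

$$\psi_k=\sum_lT_{kl}\psi_l.\tag{2.5}$$

Choose $k_0$ with $m_{k_0}$ maximal, and let $\phi=\psi_{k_0}/m_{k_0}$. This function will be the profile of the layers that we add. Put $D_s=\min_kD(s_k,s_{k+1})$.

**Lemma 2.5.** *Pointwise on $S_\varepsilon$,*

$$m_k\lesssim\psi_k,\qquad1\lesssim\phi\le1,\qquad0<(1-T)\phi\lesssim e^{-\kappa D_s}.\tag{2.6}$$

*Furthermore, $m_{k\pm1}\lesssim e^{\kappa(D_{\max}-D_{\min})}m_k$.*

*Proof.* We have $\Delta\psi=(\kappa^2-W)\psi$ with $|\kappa^2-W|\le\lambda$. Harnack's inequality [GT, Theorem 8.20] therefore holds on balls of radius $\lambda^{-1/2}$, with a constant depending only on $d$. A chain of such balls gives $\psi(x)\lesssim\psi(y)$ whenever $|x-y|\le2\varepsilon$. This proves the first bound in Case I.

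In Case II, (2.3) shows that $|\kappa^2-W|\le C_v$ on a fixed connected neighbourhood of each skeleton. So the values of $\psi$ along a skeleton are comparable, with a constant independent of $\lambda$. The first bound follows in this case too, and it implies the second.

By (2.5),

$$(1-T)\psi_k=R_k\psi_k+\sum_{l\ne k}T_{kl}\psi_l.\tag{2.7}$$

Take $k=k_0$, bound each $\psi_l$ on the right by $m_{k_0}$, and use Lemma 2.4. This gives the third bound.

Finally, (2.6), (2.7) and Lemma 2.4 yield

$$e^{-\kappa D_{\max}}m_{k\pm1}\lesssim\langle\phi,T_{k,k\pm1}\psi_{k\pm1}\rangle\le\langle\phi,(1-T)\psi_k\rangle=\langle(1-T)\phi,\psi_k\rangle\lesssim e^{-\kappa D_{\min}}m_k.$$

This is the last claim. ∎

The loss caused by a cut between layers $c$ and $c+1$ is

$$\ell_c=\sum_{k\le c<l}\langle\psi_k,T_{kl}\psi_l\rangle.$$

**Lemma 2.6.** *If $\varepsilon$ is small enough, then $\ell_c\lesssim e^{-\kappa D(s_c,s_{c+1})}m_cm_{c+1}$.*

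*Proof.* The term with $k=c$ and $l=c+1$ obeys this bound by Lemma 2.4. For each $j\ge2$ there are $j$ terms with $l-k=j$. Applying the last claim of Lemma 2.5 $j-1$ times gives, for each of them,

$$m_km_l\le e^{(j-1)\kappa(D_{\max}-D_{\min}+C\varepsilon)}m_cm_{c+1}.$$

Choose $\varepsilon$ so that $\theta'=\theta-(D_{\max}-D_{\min})-C\varepsilon>0$. By Lemma 2.4, these terms sum to

$$\lesssim e^{-\kappa D_{\max}}m_cm_{c+1}\sum_{j\ge2}j^{d+1}e^{-(j-1)\kappa\theta'}\lesssim e^{-\kappa D_{\max}}m_cm_{c+1}.$$

Since $D(s_c,s_{c+1})\le D_{\max}$, the lemma follows. ∎

*Proof of Theorem 2.1.* Let $Y=\langle\phi,(1-T)\phi\rangle$. By (2.6), $0<Y\lesssim e^{-\kappa D_s}\le e^{-\kappa D_{\min}}$.

(i) Choose $s'$ with $D(s'_0,s'_1)=D_{\min}$. Take $f_0=f_1=\phi$, and $f_k=0$ otherwise. Then

$$Q'(f)\ge2\langle\phi,T'_{01}\phi\rangle-2Y\ge e^{-\kappa(D_{\min}+C\varepsilon)}-e^{-\kappa(D_{\min}+\eta-C\varepsilon)}.$$

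This is positive if $2C\varepsilon<\eta$. By Lemma 2.3, $E_0\le E(s')<E(s)$.

(ii) Let $c<c'$ be consecutive in $J$, put $I=\{c+1,\dots,c'\}$, and let $s'$ satisfy (2.1). For $\alpha,\beta\ge0$, take

$$f_k=\psi_k\ \ (k\in I),\qquad f_c=\alpha\phi,\qquad f_{c'+1}=\beta\phi,$$

and $f_k=0$ otherwise. For $k,l\in I$ we have $T'_{kl}=T_{kl}$. By (2.5), the terms of $Q'(f)$ with all indices in $I$ add up to

$$-\sum_{k\in I,\ l\notin I}\langle\psi_k,T_{kl}\psi_l\rangle\ge-\ell_c-\ell_{c'}.$$

Dropping some non-negative terms, we obtain

$$Q'(f)\ge-\ell_c-\ell_{c'}+\big(2\alpha\langle\phi,T'_{c,c+1}\psi_{c+1}\rangle-\alpha^2Y\big)+\big(2\beta\langle\phi,T'_{c'+1,c'}\psi_{c'}\rangle-\beta^2Y\big).$$

Optimize over $\alpha$ and $\beta$, and use (2.1), (2.6) and Lemma 2.4. The result is

$$Q'(f)\ge g^{\leftarrow}_c+g^{\to}_{c'}-\ell_c-\ell_{c'},\tag{2.8}$$

where the gains

$$g^{\leftarrow}_c=e^{-\kappa(2D^{\leftarrow}(s_{c+1})-D_{\min}+C\varepsilon)}m_{c+1}^2,\qquad g^{\to}_c=e^{-\kappa(2D^{\to}(s_c)-D_{\min}+C\varepsilon)}m_c^2$$

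do not depend on $s'$.

For $c\in J$, the arithmetic–geometric mean inequality and Lemma 2.6 give, with a larger $C$,

$$g^{\leftarrow}_c+g^{\to}_c\ge2e^{\kappa(X(s_c,s_{c+1})-C\varepsilon)}\ell_c>2\ell_c,$$

provided $C\varepsilon<\eta$. The set $J$ and the sequences $g^{\leftarrow}$, $g^{\to}$, $\ell$ have a common period. Summing the right side of (2.8) over the consecutive pairs in one period gives

$$\sum_c\big(g^{\leftarrow}_c+g^{\to}_c-2\ell_c\big)>0.$$

So the right side of (2.8) is positive for at least one pair. For that pair, Lemma 2.3 gives $E(s')<E(s)$. ∎

## 3. Proof of Theorems 1.1 and 1.2

By Lemma 2.2, there is no periodic minimizer as soon as $E_0<E(s)$ for every periodic sequence $s$. In view of Theorem 2.1, only elementary geometry remains.

*Proof of Theorem 1.1.* We are in Case I, and we may normalize $\|v\|_\infty=1$. Abbreviate $\pm\delta\mathbf 1$ to $\pm$. If $h(n)=1$, then $|n+t\mathbf 1|^2=|n|^2+2t+dt^2$, which is smallest for $n=e_1$. Hence, for small $\delta$,

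$$D(+,-)=|e_1-2\delta\mathbf 1|=D_{\min}<1=D(+,+)=D(-,-),$$

$$D(-,+)=|e_1+2\delta\mathbf 1|=D_{\max}>1.$$

We check Assumption B. Sites in the same layer have equal displacements and are at least $\sqrt2$ apart. If $h(n)=j\ge2$, then $|n|\ge\max(\sqrt j,\,j/\sqrt d)$. This is at least $1+2\theta(j-1)$ for some $\theta>0$ depending only on $d$. Displacements change distances by at most $2\delta\sqrt d$. So Assumption B holds once $\delta$ is small and $4\delta\sqrt d<\theta$.

We have $D^{\to}(-)=D^{\leftarrow}(+)=1$. Therefore

$$X(-,+)=|e_1+2\delta\mathbf 1|+|e_1-2\delta\mathbf 1|-2>0.$$

The inequality is strict because $\mathbf 1$ is not parallel to $e_1$ when $d\ge2$. Apply Theorem 2.1 with $\eta=\min\{1-D_{\min},X(-,+)\}$.

If $s$ is constant, part (i) gives $E_0<E(s)$.

If $s$ is periodic and not constant, let $J=\{c:s_c=-,\ s_{c+1}=+\}$. Between two consecutive cuts, $s$ reads $+\dots+-\dots-$. Continue this block by $+$ on the whole left side and by $-$ on the whole right side. The resulting sequence $s'$ satisfies (2.1), and $\omega^{s'}$ is a translate of $\omega^{\rm w}$. Part (ii) gives

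$$E_0\le E(\omega^{\rm w})<E(s).\tag{3.1}$$

Thus there is no periodic minimizer.

By (1.2) and Lemma 2.2, there are periodic sequences whose energies tend to $E_0$. They are eventually non-constant, since both constant sequences have energy above $E_0$. Now (3.1) gives $E(\omega^{\rm w})=E_0$. ∎

*Remark 3.1.* In dimension one, $X(-,+)=0$. This agrees with the existence of infinitely many periodic minimizers in that case [BLS2].

*Proof of Theorem 1.2.* We are in Case II. Skeletons in different prisms are at distance at least $\frac45-2\delta$. For two consecutive skeletons in $P$, the closest points are the tip of the handle of the first and the tip of a prong of the second. Hence

$$D(a,b)^2=(4\delta+b_1-a_1)^2+\big(\tfrac1{10}-|b_2-a_2|\big)^2+\sum_{j\ge3}(b_j-a_j)^2.\tag{3.2}$$

It follows that $D_{\max}\le\frac18$ and that $D_{\min}=|u|$, where $u=(2\delta,\frac1{10}-2\delta)\in\mathbb R^2$. Layers $j\ge2$ apart are at distance at least $j-1$. So Assumption B holds with $\theta=\frac12$.

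We claim that

$$X(a,b)\ge\delta^2/5\qquad\text{if }a_1\le0\le b_1.\tag{3.3}$$

Put $\xi=(\delta-a_1,\delta-|a_2|)$ and $\zeta=(\delta+b_1,\delta-|b_2|)$. Both lie in $[\delta,2\delta]\times[0,\delta]$. By (3.2),

$$D(a,b)\ge|u+\xi+\zeta|,\qquad D^{\to}(a)\le|u+\xi|,\qquad D^{\leftarrow}(b)\le|u+\zeta|.$$

For the second inequality, test with the neighbour $(-\delta,\pm\delta,a_3,\dots,a_d)\in A$, choosing the sign opposite to that of $a_2$. The third is obtained in the same way. With $w=u+t\xi+t'\zeta$, the formula for the Hessian of the Euclidean norm gives

$$X(a,b)\ge|u+\xi+\zeta|+|u|-|u+\xi|-|u+\zeta|=\int_0^1\!\!\int_0^1\frac{(w_2\xi_1-w_1\xi_2)(w_2\zeta_1-w_1\zeta_2)}{|w|^3}\,dt\,dt'.$$

Here $0<w_1\le6\delta$ and $\frac1{10}-2\delta\le w_2\le\frac1{10}$. So $|w|\le\frac18$, and each factor in the numerator is at least $\delta(\frac1{10}-8\delta)\ge\delta/50$. This proves (3.3).

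Apply Theorem 2.1 with $\eta=\min\{\delta^2/5,\ |u+(\delta,0)|-|u|\}$ and a smooth $v\in\mathcal V_\varepsilon$. Let $s$ be periodic, and let $t_k$ be the first coordinate of $s_k$.

Suppose that no $k$ has $t_k>0>t_{k+1}$. Then $t_{k+1}-t_k\ge-\delta$ for all $k$, so (3.2) gives $D(s_k,s_{k+1})\ge|u+(\delta,0)|$. Part (i) applies.

Otherwise, by periodicity, the set $J=\{c:t_c\le0\le t_{c+1}\}$ is non-empty. By (3.3), part (ii) applies.

In both cases $E_0<E(s)$. Finally, $q=-\lambda v$ has the required symmetry, and it has the required support because $\rho+\varepsilon\le\frac12-\delta$. ∎

## 4. Overlapping sites and Wang tiles

We build $q$ from potentials of the form $\Delta\varphi/\varphi$, with $\varphi>0$ constant outside a compact set. As observed in [BLS1, BLS2], disjoint copies of such potentials leave the bottom of the spectrum at zero, wherever they are placed. We use two of them, associated with $\varphi$ and $1/\varphi$. Their sum is non-negative, so a collision between them costs energy.

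*Proof of Theorem 1.3.* **Step 1: the displacements.** Replace $\tau$ by two copies of itself which must alternate in a checkerboard pattern. This does not affect the existence of tilings or of periodic tilings, and now no tile can be adjacent to itself.

Number the tiles $1,\dots,M$. For $e\in\{\pm e_1,\pm e_2\}$, write $t\to_et'$ if tile $t'$ may be placed at $n+e$ when tile $t$ is at $n$. Thus $t\to_et'$ if and only if $t'\to_{-e}t$.

Let $\mathcal G$ be the group of diagonal matrices with entries $\pm1$, and set

$$a_t=\delta\,5^{-t}\mathbf 1,\qquad A=\{ga_t:g\in\mathcal G,\ 1\le t\le M\}.$$

Call $(a,b)\in A^2$ *$e$-legal* if $a=ga_t$ and $b=ga_{t'}$, with the same $g$ and with $t\to_{ge}t'$. Call $\omega$ *legal* if $(\omega_n,\omega_{n+e})$ is $e$-legal for all $n$ and $e$.

On a legal square of sites parallel to the $(e_1,e_2)$-plane, $g$ is constant. The labels $t$ then form a correctly tiled square, reflected by $g$. Conversely, a tiling $(t_{n_1,n_2})$ gives the legal configuration $\omega_n=a_{t_{n_1,n_2}}$. So a legal configuration exists if and only if $\tau$ tiles the plane, and a periodic one exists if and only if $\tau$ admits a periodic tiling.

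We claim that $e$-legality depends only on $b-a$. A relation $\sum_ic_i5^{-i}=0$ with integers satisfying $\sum_i|c_i|\le4$ is necessarily trivial. Hence, if $t\ne t'$ and $b-a=ga_{t'}-ga_t$, then $(a,b)$ equals $(ga_t,ga_{t'})$ or $(-ga_{t'},-ga_t)$. These two pairs are $e$-legal or not simultaneously, which proves the claim.

Consider the finite set

$$\mathcal F=\{e+b-a:\ e\in\{\pm e_1,\pm e_2\},\ (a,b)\in A^2\text{ not }e\text{-legal}\}.$$

It is $\mathcal G$-invariant, because $(a,b)$ is $e$-legal if and only if $(ga,gb)$ is $ge$-legal. Put $x_n=n+\omega_n$. Since $4\delta<1$, the equality $x_m-x_n=e+b-a$ forces $m=n+e$. Therefore

$$(\omega_n,\omega_{n+e})\text{ is not }e\text{-legal}\iff x_{n+e}-x_n\in\mathcal F,\tag{4.1}$$

and no other difference $x_m-x_n$ lies in $\mathcal F$.

**Step 2: the single site potential.** Choose $N$ with $A\subset N^{-1}\mathbb Z^d$. For each $z\in\mathcal F$, choose a rational point $y_z$ within $\delta/2$ of $z/2$. We require that the points $gy_z$, for $(g,z)\in\mathcal G\times\mathcal F$, be pairwise distinct modulo $N^{-1}\mathbb Z^d$. This excludes only a closed nowhere dense set of choices, so a search finds such points.

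Let $K\ge1/\delta$ be a multiple of $N$ such that every $y_z$ lies in $K^{-1}\mathbb Z^d$. Define

$$f(x)=\prod_{j=1}^d(1-4K^2x_j^2)_+^3,\qquad w_\pm=\pm\Delta f+|\nabla f|^2,$$

$$q(x)=\sum_{z\in\mathcal F}\sum_{g\in\mathcal G}\Big(w_+(x-gy_z)+w_-(x-gy_z+gz)\Big).$$

The function $f$ is $C^2$. So $q$ is continuous and piecewise polynomial, and it is even in each variable. It has the stated support, since $|z|_\infty\le1+2\delta$.

The potential $V_\omega$ is a sum of *positive pieces* $w_+$, centred at the points $x_n+gy_z$, and *negative pieces* $w_-$, centred at the points $x_m+gy_z-gz$. All centres lie in $K^{-1}\mathbb Z^d$, and each piece is supported in a cube of side $1/K$. Thus two pieces are either concentric or supported in cubes with disjoint interiors.

The class of a centre modulo $N^{-1}\mathbb Z^d$ determines $(g,z)$. As the $x_n$ are distinct, each centre carries at most one piece of each kind. It carries both exactly when the corresponding sites satisfy $x_m-x_n=gz$. We call such a centre a *collision*. By (4.1), there is no collision if $\omega$ is legal, and every illegal pair produces a collision whose cube lies within sup-distance $1$ of that pair.

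**Step 3: the ground state energy.** Let $\Phi$ be the sum of the functions $\pm f(\cdot-c)$ over all pieces, where $c$ is the centre of the piece and $\pm$ is its sign. Then $|\Phi|\le1$, and $\Phi=0$ on the cube of a collision. Since $w_++w_-=2|\nabla f|^2$,

$$V_\omega=\Delta\Phi+|\nabla\Phi|^2+U_\omega,\qquad U_\omega=2\sum_{\text{collisions }c}|\nabla f(\cdot-c)|^2\ge0.$$

The ground state transform gives, for $u\in C_c^\infty(\mathbb R^d)$,

$$\langle e^\Phi u,H_\omega e^\Phi u\rangle=\int e^{2\Phi}\big(|\nabla u|^2+U_\omega|u|^2\big).$$

Consequently,

$$e^{-4}\inf\sigma(-\Delta+U_\omega)\le E(\omega)\le e^4\inf\sigma(-\Delta+U_\omega).\tag{4.2}$$

So $E(\omega)\ge0$ always, and $E(\omega)=0$ if $\omega$ is legal.

Suppose that, for some integer $L$, each cube $L(n+[0,1]^d)$ contains the cube of a collision. The Neumann ground state energy of $-\Delta+2|\nabla f(\cdot-c)|^2$ on such a cube is positive, and there are only finitely many relative positions of $c$. By Neumann bracketing and (4.2),

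$$E(\omega)\ge c_L>0,\tag{4.3}$$

where $c_L$ does not depend on $\omega$.

If $\tau$ does not tile the plane, then by compactness it fails to tile some finite square. In that case (4.3) holds with a single $L$ for all $\omega$, and $E_0>0$. This proves (i).

If $\omega$ is periodic and not legal, its collisions form a non-empty periodic set, and (4.3) holds for some $L$. Hence a periodic $\omega$ has $E(\omega)=0$ if and only if it is legal. This proves (ii). ∎

*Proof of Corollary 1.4.* We use three classical facts.

- No algorithm decides whether a finite set of Wang tiles tiles the plane [B].
- There is a finite set $\tau_0$ which tiles the plane, but not periodically [B].
- No algorithm decides whether a finite set of Wang tiles admits a periodic tiling [GuK].

By Theorem 1.3, the model associated with $\tau_0$ has $E_0=0$ and no periodic minimizer.

Since $\Sigma$ is a closed subset of $[0,\infty)$, we have $0\in\Sigma$ if and only if $E_0=0$. By (i), this is undecidable.

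Finally, given $\tau$, apply Theorem 1.3 to the union of $\tau$ and $\tau_0$, with disjoint sets of colours. Then $E_0=0$, and a periodic minimizer exists if and only if $\tau$ admits a periodic tiling. ∎

## 5. Application to alloy type models

The same question arises for the operator

$$H_t=-\Delta+V_0+\sum_{n\in\mathbb Z^d}t_n\,u(\cdot-n),\tag{5.1}$$

where $V_0$ is $\mathbb Z^d$-periodic, $u$ changes sign, and the couplings $t_n$ are i.i.d. in $[0,1]$. If $V_0$ and $u$ are reflection symmetric and $u$ is supported in the unit cell, a constant configuration is a minimizer [KN1]. Without symmetry, the lower bound on the density of states in [KN1] takes the existence of a periodic minimizer as a hypothesis, called (HP) there. In the presence of a background potential, this hypothesis can fail.

**Theorem 5.1.** *There are a smooth $\mathbb Z^d$-periodic $V_0$ and a function $u\in C_c^\infty((-\frac12,\frac12)^d)$ with the following property. For every law on $[0,1]$ whose support contains $0$ and $1$, no periodic $t\in[0,1]^{\mathbb Z^d}$ attains the bottom of the almost sure spectrum of (5.1).*

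*Proof.* Take a smooth $q$ as in Theorem 1.1, let $a=\delta\mathbf 1$, and put

$$V_0=\sum_nq(\cdot-n+a),\qquad u=q(\cdot-a)-q(\cdot+a).$$

For $t\in\{0,1\}^{\mathbb Z^d}$, the operator $H_t$ is the displacement operator with $\omega_n=(2t_n-1)a$.

Every periodic $t\in[0,1]^{\mathbb Z^d}$ is a convex combination of finitely many periodic configurations $t^{(i)}$ with values in $\{0,1\}$. The map $t\mapsto\inf\sigma(H_t)$ is concave, being an infimum of affine functions. By Theorem 1.1,

$$\inf\sigma(H_t)\ge\min_i\,\inf\sigma(H_{t^{(i)}})>E_0.$$

On the other hand, periodic $\{0,1\}$-valued configurations have energies arbitrarily close to $E_0$. By the analogue of (1.2) for (5.1), the bottom of the almost sure spectrum is $E_0$. ∎

## References

[BLS1] J. Baker, M. Loss, G. Stolz, *Minimizing the ground state energy of an electron in a randomly deformed lattice*, Comm. Math. Phys. 283 (2008), 397–415.

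[BLS2] J. Baker, M. Loss, G. Stolz, *Low energy properties of the random displacement model*, J. Funct. Anal. 256 (2009), 2725–2740.

[B] R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).

[CPW] T. Cubitt, D. Pérez-García, M. Wolf, *Undecidability of the spectral gap*, Nature 528 (2015), 207–211.

[DFG] D. Damanik, J. Fillman, P. Gohlke, *Spectral characteristics of Schrödinger operators generated by product systems*, arXiv:2203.11739.

[GK] F. Ghribi, F. Klopp, *Localization for the random displacement model at weak disorder*, arXiv:0904.2890.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GuK] Yu. Gurevich, I. Koryakov, *Remarks on Berger's paper on the domino problem*, Siberian Math. J. 13 (1972), 319–321.

[HS] B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984), 337–408.

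[KLNS1] F. Klopp, M. Loss, S. Nakamura, G. Stolz, *Localization for the random displacement model*, Duke Math. J. 161 (2012), 587–621.

[KLNS2] F. Klopp, M. Loss, S. Nakamura, G. Stolz, *Understanding the random displacement model: from ground-state properties to localization*, arXiv:1107.0386.

[KN1] F. Klopp, S. Nakamura, *Spectral extrema and Lifshitz tails for non monotonous alloy type models*, arXiv:0804.4079.

[KN2] F. Klopp, S. Nakamura, *Lifshitz tails for generalized alloy type random Schrödinger operators*, arXiv:0903.2105.

[LS] J. Lott, G. Stolz, *The spectral minimum for random displacement models*, J. Comput. Appl. Math. 148 (2002), 133–146.

[R] C. Radin, *Tiling, periodicity, and crystals*, J. Math. Phys. 26 (1985), 1342–1344.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
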